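# Knotted quantum vortices with arbitrary Hopf index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vorticity of a wave function is concentrated on its zero lines, each weighted by a Hopf index and a Brouwer degree. We prove that in the isotropic harmonic oscillator all these data can be prescribed. Given any link and any nonzero integer charges on its components, one fixed, arbitrarily small deformation of the link is a set of vortex lines with exactly these charges for an eigenfunction at every sufficiently high level. The twist of the phase along each line is also arbitrary. The same holds for harmonic polynomials and for eigenfunctions on the three-sphere. Earlier realization theorems give only charges $\pm1$. The proof rests on an exact interpolation theorem for harmonic polynomials along algebraic space curves.

## I. Introduction

The topology of the phase of a wave function is carried by its zero lines$^{1,2}$. For the velocity field ${\bf V}=\operatorname{Im}(\nabla\psi/\psi)$, Duan, Fu and Zhang$^3$ obtained

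$$
\nabla\times{\bf V}=2\pi\sum_i\beta_i\eta_i\int_{L_i}\delta^3({\bf r}-{\bf r}_i)\,d{\bf r}_i,\qquad C_1=\sum_i\beta_i\eta_i. \tag{1}
$$

Here $L_i$ are the zero lines, $\beta_i\ge1$ is the Hopf index, $\eta_i=\pm1$ is the Brouwer degree, and $C_1$ is the first Chern number of a cross section. Formulas of this kind hold for very general complex functions$^4$. They take the zero lines as given, and do not say which lines and indices a given Schrödinger system admits.

Much is known when all $\beta_i=1$. Berry$^5$ found knotted zeros in hydrogen, and Berry and Dennis$^6$ found them in monochromatic waves. Enciso, Hartley and Peralta-Salas showed that every link occurs among the nodal components of eigenfunctions of the oscillator$^7$ and of hydrogen$^8$. The sphere and the torus are treated in Ref. 9. These theorems approximate a local solution by a global one and then use the stability of transversal zeros. For the oscillator at level $N$, the resulting link lies in a ball of radius $O(N^{-1/2})$.

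This method cannot reach $\beta_i\ge2$. Such a line requires $\psi$ and $\nabla\psi$ to vanish on a whole curve, and an arbitrarily small error can split it. Symmetry produces multiply charged straight lines and circles, and the circles are the starting point of Refs. 5 and 6. Recently Foster, Greilhuber, Jiang and Wang$^{10}$ noted, by counting dimensions, that the gradient of a nonconstant harmonic polynomial can vanish on any curve parametrized by trigonometric polynomials. That count does not control the exact order of vanishing, the winding of a phase, or other zeros meeting the curve.

In this paper we replace approximation by exact interpolation, and prove a converse of (1): every link occurs in the oscillator with every choice of $\beta_i$ and $\eta_i$. The link is not shrunk. It stays as close as we wish to its prescribed position, and the same curve serves at all high levels. Section II proves the interpolation theorem (Theorem 1), and Section III deduces the main result (Theorem 2).

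## II. Decomposition of polynomials along a space curve

Call $K=K_1\cup\dots\cup K_s\subset\mathbb C^3$ *admissible* if the closures $\bar K_i\subset\mathbb P^3$ are smooth, pairwise disjoint algebraic curves, transversal to the plane at infinity $\Pi$. Fix integers $n_i\ge2$, and put $R=\mathbb C[x,y,z]$.

Let $J\subset R$ be the ideal of polynomials that vanish to order at least $n_i$ at every point of $K_i$, for each $i$. Define $J'$ in the same way with $n_i-2$. Since the curves are smooth, these ideals are locally powers of the ideal of $K$. A subscript $d$ restricts to polynomials of degree at most $d$.

For any complex quadratic form $Q$, the operator $Q(\partial)$ maps $J_N$ into $J'_{N-2}$. We shall show that this map is onto for general $Q$ and large $N$. This is an analogue, for curves, of Fischer's decomposition$^{11}$.

We start from $\partial_z^2$, which fails to be onto only because of the crossings of a plane projection of $K$. We then show that a small perturbation removes the failure at every crossing. Besides standard facts on graded modules, we use Nakayama's lemma and the Artin–Rees lemma$^{12}$.

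### A. The projection

We need a point $p\in\Pi\setminus\bar K$ such that projection from $p$ immerses $\bar K$ in $\mathbb P^2$, with only finitely many multiple points, all of them affine transversal double points. We call these points *nodes*. The argument is the classical one, adapted to a centre in $\Pi$.

Choose $p$ off $\bar K$, off the lines joining points of $\bar K\cap\Pi$, and off the tangent directions of $K$. Then the projection is an immersion, and no point at infinity is a multiple point. Choose $p$ also to be a regular value of the secant map $(P,P')\mapsto[P'-P]\in\Pi$. This means that for every secant in direction $p$, the two tangents and the secant are linearly independent. So there are finitely many crossings, all transversal.

A general $p$ is not the direction of a trisecant. Otherwise, over some open set of regular values, there would be a holomorphic family of collinear triples $P,P',P''=P+\lambda(P'-P)$ of distinct points, with $(P,P')$ as local coordinates. Moving $P'$ with $P$ fixed gives
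$$\dot P''=\lambda\dot P'+\dot\lambda(P'-P).$$
The tangents at $P'$ and $P''$ would then be parallel modulo the secant, contradicting regularity.

Take linear coordinates in which $p$ is the $z$ direction. Put $S=\mathbb C[x,y]$, and let $\mathfrak a\subset S$ be the ideal of the nodes.

### B. The operator $\partial_z^2$

We claim that there are integers $d_0$ and $c$ such that

$$
J'_d=\partial_z^2J_{d+2}+J'_{d_0}\quad(d\ge d_0),\qquad \mathfrak a^cJ'\subset\partial_z^2J. \tag{2}
$$

Homogenize with a variable $t$, obtaining $\hat R,\hat S,\hat J,\hat J'$. The operator $\partial_z^2$ is $\hat S$-linear, so $M=\hat J'/\partial_z^2\hat J$ is a graded $\hat S$-module. Since $p\notin\bar K$, the ring $\hat R/\hat J$ is finite over $\hat S$. Since $\partial_z^2$ maps $\hat R$ onto itself, $M$ is a quotient of the submodule $\{v\in\hat R/\hat J:\partial_z^2v\in\hat J'\}$. Hence $M$ is finitely generated.

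Let $\mathcal O$ be the local ring of a point of $\mathbb P^2$ that is not a node. If the point is not on the projected curve, both ideals localize to $\mathcal O[z]$, and $M$ vanishes there.

Otherwise the fibre of $\bar K$ is one reduced point. If $I\subset\mathcal O[z]$ is the ideal of the curve, Nakayama's lemma shows that $\mathcal O\to\mathcal O[z]/I$ is onto. Thus $I=(I_0,z-\zeta)$ for an ideal $I_0\subset\mathcal O$ and some $\zeta\in\mathcal O$, and
$$
I^n=\bigoplus_{j\ge0}I_0^{\,n-j}(z-\zeta)^j .
$$
Here and below, a nonpositive power of an ideal is the whole ring. Termwise integration gives $\partial_z^2I^n=I^{n-2}$, so $M$ vanishes at this point too.

Therefore $M$ is supported at the nodes, which lie in the chart $t\neq0$. It follows that $M/tM$ vanishes in large degrees, which gives the first part of (2) by induction on $d$. On the chart $t\ne0$, the finitely generated module $J'/\partial_z^2J$ is killed by a power of $\mathfrak a$, which is the second part.

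### C. Two skew lines

Let $\epsilon$ be an indeterminate and $q$ a binary quadratic form. Put

$$
Q_\epsilon=\partial_z^2-\epsilon\,q(\partial_x,\partial_y).
$$

Give $x,y$ weight 1, $\epsilon$ weight 2 and $z$ weight 0. Then $Q_\epsilon$ preserves weight. Our model of a node is a pair of skew lines with multiplicities $n,n'\ge2$:

$$
J^\circ=(y,z)^n\cap(x,z-1)^{n'},\qquad J'^\circ=(y,z)^{n-2}\cap(x,z-1)^{n'-2}.
$$

We claim that for each $w\ge3(n+n')$, and for all $q$ in a nonempty Zariski open set depending on $w$,

$$
Q_\epsilon\ \text{maps the weight-}w\text{ part of }J^\circ[\epsilon]\text{ onto that of }J'^\circ[\epsilon]. \tag{3}
$$

*The condition is open.* Let $W$ be the weight-$w$ part of $R[\epsilon]$. The operator $\epsilon q(\partial)$ is nilpotent on $W$. So $Q_\epsilon$ maps $W$ onto itself, and its kernel is parametrized by Cauchy data at $z=0$, polynomially in $q$. Statement (3) is equivalent to exactness in the middle of
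$$
\ker Q_\epsilon\longrightarrow W/(W\cap J^\circ[\epsilon])\xrightarrow{\ Q_\epsilon\ }W/(W\cap J'^\circ[\epsilon]).
$$
These spaces are finite dimensional and the matrices are polynomial in $q$. Exactness is therefore a Zariski open condition.

*It holds for $q(\partial)=\partial_x\partial_y$.* Both the ideals and the operator respect the grading by $\kappa=\deg_x-\deg_y$. The symmetry $(x,y,z,n,n')\mapsto(y,x,1-z,n',n)$ allows us to assume $\kappa\ge0$. Put $B=(w-\kappa)/2$ and
$$
e_b=\frac{\epsilon^{B-b}x^{\kappa+b}y^b}{(\kappa+b)!\,b!},\qquad 0\le b\le B.
$$
Then $\epsilon\partial_x\partial_ye_b=e_{b-1}$, with $e_{-1}=0$.

An element $v=\sum v_b(z)e_b$ lies in $J^\circ[\epsilon]$ exactly when each $v_b$ vanishes to order $n-b$ at $0$ and to order $n'-\kappa-b$ at $1$. For $u=\sum u_b(z)e_b\in J'^\circ[\epsilon]$, these orders are smaller by two. The equation $Q_\epsilon v=u$ reads

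$$
v_b''=v_{b+1}+u_b\quad(0\le b\le B),\qquad v_{B+1}=0. \tag{4}
$$

Hence $v_b$ is $v_0^{(2b)}$ plus a known polynomial, and $v_0$ is determined up to an arbitrary polynomial of degree at most $2B+1$. We use this freedom as follows.

- If $\kappa\ge n'$, there is no condition at $z=1$. We impose $v_b(0)=v_b'(0)=0$ for all $b\le B$.
- If $\kappa<n'$, then $B\ge n+n'$. We impose $v_b(0)=v_b'(0)=0$ for $b<n$, and $v_b(1)=v_b'(1)=0$ for $b<n'$. This prescribes the derivatives of $v_0$ of order less than $2n$ at $0$ and less than $2n'$ at $1$. Hermite interpolation does so, because $2n+2n'\le 2B+2$.

For $j\ge2$, (4) gives $v_b^{(j)}=v_{b+1}^{(j-2)}+u_b^{(j-2)}$. Induction on $j$ now shows that $v_b^{(j)}(0)=0$ when $b+j<n$, and that $v_b^{(j)}(1)=0$ when $b+j<n'-\kappa$. So $v\in J^\circ[\epsilon]$, and (3) is proved.

### D. The nodes of $K$

Let $\nu$ be a node, with maximal ideal $\mathfrak m_\nu\subset S$ and with multiplicities $n,n'$ on its two branches. Make an affine change of $(x,y)$, and separately one of $z$, so that $\nu=0$ and the branches are
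$$
y=a_1(x),\ \ z=b_1(x),\qquad\text{and}\qquad x=a_2(y),\ \ z=1+b_2(y),
$$
where each $a_j$ vanishes to second order and each $b_j$ to first order at $0$. Up to a constant factor $Q_\epsilon$ keeps its form, with $q$ transformed by an invertible linear map.

A countable union of proper algebraic subsets cannot fill $\mathbb C^3$. So we can fix one $q$ for which (3) holds at every node and for every $w\ge3(n+n')$. Fix also an integer $k$ with $2k\ge3(n+n')$ at every node.

The *initial form* of a polynomial is its part of lowest degree in $(x,y)$. We need two facts about initial forms.

*The initial form of any $u\in J'$ lies in $J'^\circ$.* If it has degree $j$, it is the limit of $\lambda^{-j}u(\lambda x,\lambda y,z)$ as $\lambda\to0$. The rescaled branches converge to the two lines, and the vanishing of derivatives passes to the limit.

*Every nonzero element of $J^\circ$ that is homogeneous in $(x,y)$ is the initial form of an element of $J$.* The two lines are disjoint, so $J^\circ$ is generated by the products $y^jz^{n-j}x^l(z-1)^{n'-l}$. Such a product is the initial form of
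$$
g=(y-a_1)^j(z-b_1)^{n-j}(x-a_2)^l(z-1-b_2)^{n'-l}\in\mathbb C[[x,y]][z].
$$
The ring $R/J$ is finite over $S$. Its $\mathfrak m_\nu$-adic completion is therefore the product of its completions at the two points over $\nu$, and $g$ is zero in both. So $g$ is a combination of elements of $J$ with coefficients in $\mathbb C[[x,y]][z]$. Truncating the coefficients gives an element of $J$ with the same initial form. Homogeneous combinations of the generators are lifted term by term.

Let
$$\mathcal F^w_\nu=\bigoplus_{j\ge0}\epsilon^j\mathfrak m_\nu^{\,w-2j}R$$
be the space of elements of weight at least $w$. It is preserved by $Q_\epsilon$.

Suppose $u\in J'[\epsilon]\cap\mathcal F_\nu^w$ with $w\ge2k$. By the first fact, its weight-$w$ part lies in $J'^\circ[\epsilon]$. By (3) and the second fact, there is $v\in J[\epsilon]$ with $u-Q_\epsilon v\in J'[\epsilon]\cap\mathcal F_\nu^{w+1}$.

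Now let $u\in J'$, and let $w$ be as large as we please. Repeating this step, starting from $\epsilon^ku\in\mathcal F_\nu^{2k}$, gives $v_\nu\in J[\epsilon]$ with $\epsilon^ku-Q_\epsilon v_\nu\in\mathcal F_\nu^w$.

By the Chinese remainder theorem, choose $h_\nu\in S$ congruent to 1 modulo $\mathfrak m_\nu^w$ and to 0 modulo $\mathfrak m_\mu^w$ at all other nodes $\mu$. Put $v=\sum h_\nu v_\nu$. The remainder $\epsilon^ku-Q_\epsilon v$ lies in $J'[\epsilon]$ and in every $\mathcal F_\nu^w$. Its coefficients of $\epsilon^0,\dots,\epsilon^k$ thus lie in $J'\cap\mathfrak a^{w-2k}R$. By the Artin–Rees lemma, they lie in $\mathfrak a^{w-2k-c'}J'$ for a constant $c'$ independent of $w$.

It remains to remove this remainder. For $j\ge c+2$, (2) gives $\mathfrak a^jJ'\subset\partial_z^2(\mathfrak a^{j-c}J)$. The Leibniz rule gives $q(\partial)(\mathfrak a^{j-c}J)\subset\mathfrak a^{j-c-2}J'$. Hence
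$$
\mathfrak a^jJ'\subset Q_\epsilon J+\epsilon\,\mathfrak a^{j-c-2}J'.
$$
Take $w=2k+c'+(k+1)(c+2)$ and apply this inclusion $k+1$ times. We obtain

$$
\epsilon^kJ'\subset Q_\epsilon J[\epsilon]+\epsilon^{k+1}J'[\epsilon]. \tag{5}
$$

If there are no nodes, (5) follows directly from (2), with $k=0$ and any $q$.

### E. Control of the degree

Let $u_1,\dots,u_l$ be a basis of $J'_{d_0}$. By (5), write $\epsilon^ku_j=Q_\epsilon v_j+\epsilon^{k+1}r_j$. Choose $N_0\ge d_0+2$ so that all $v_j\in J_{N_0}[\epsilon]$ and all $r_j\in J'_{N_0-2}[\epsilon]$.

For $N\ge N_0$, let $E$ be the cokernel of $Q_\epsilon:J_N\to J'_{N-2}$ after extending scalars to the local ring $\mathbb C[\epsilon]_{(\epsilon)}$. By (2), the $u_j$ span $E/\epsilon E$, so they generate $E$. Hence $\epsilon^kE\subset\epsilon^{k+1}E$, and Nakayama's lemma gives $\epsilon^kE=0$.

Thus $Q_\epsilon$ is onto for all but finitely many complex values of $\epsilon$. Surjectivity is a Zariski open condition on $Q$, so we have proved the following.

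**Theorem 1.** *For any admissible curve and any integers $n_i\ge2$, there is $N_0$ with the following property. For each $N\ge N_0$, the quadratic forms $Q$ for which*
$$Q(\partial):J_N\to J'_{N-2}$$
*is onto form a nonempty Zariski open set.*

For such $Q$, every polynomial $f$ of degree at most $N$ with $Q(\partial)f\in J'$ decomposes as $f=h+g$, where $Q(\partial)h=0$ and $g\in J_N$.

## III. Prescribed vortex lines in quantum mechanics

Let $\gamma$ be a smooth oriented knot, and let $\rho$ be the distance to it. Let $m\neq0$ and $\tau$ be integers. We say that a smooth function $\psi$ has a *vortex of type $(m,\tau)$* along $\gamma$ if:

- near $\gamma$, the ratio $|\psi|/\rho^{|m|}$ is bounded above and below by positive constants;
- the phase increases by $2\pi m$ around a small positive meridian;
- the phase increases by $2\pi\tau$ along a nearby parallel having linking number zero with $\gamma$.

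In particular, $\gamma$ is a connected component of the zero set.

Such a line contributes to (1) with $\beta=|m|$ and $\eta=\operatorname{sgn}m$. Indeed, in polar tubular coordinates with angle $\theta$, Taylor's formula shows that $\psi/\rho^{|m|}$ is smooth up to $\rho=0$, and it has no zeros. Locally along $\gamma$ the phase is therefore $m\theta+\chi$, where $\chi$ is single valued and bounded, and $|\nabla\chi|\le C/\rho$. So $\chi\in W^{1,1}$, the field ${\bf V}$ is integrable, and as distributions
$$\nabla\times{\bf V}=m\,\nabla\times\nabla\theta=2\pi m\int_\gamma\delta^3({\bf r}-{\bf r}')\,d{\bf r}'.$$

Consider now the oscillator $H=-\Delta+|{\bf r}|^2$. If $h$ is a polynomial, then $\psi=he^{-|{\bf r}|^2/2}$ satisfies $H\psi=(2N+3)\psi$ exactly when

$$
T_Nh=0,\qquad T_N=\Delta-2({\bf r}\cdot\nabla-N). \tag{6}
$$

Fix a smooth oriented link $L=L_1\cup\dots\cup L_s$ and integers $m_i\ne0$ and $\tau_i$. We construct solutions of (6) with vortices of these types.

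### A. The curve

After a small translation, $L$ is disjoint from $-L$. Each $L_i$ has trivial normal bundle, so in a thin tube it is the regular zero set of two smooth real functions. Extend these to even functions on $\mathbb R^3$. Following Seifert$^{13}$, approximate them on a large ball, together with their derivatives, by real even polynomials $F_i,G_i$. The real zero set of $(F_i,G_i)$ then has a regular component $\Gamma_i$ as close to $L_i$ as we wish.

Homogenize to a common even degree. The even polynomials then form a linear system without base points on $\mathbb P^3$. By Bertini's theorem$^{14}$, a general member of such a system on a smooth complex projective variety is smooth. Apply this successively on $\mathbb P^3$ and on $\Pi$, and note that four general members have no common zero. It follows that for general $F_i,G_i$, the complex curves
$$K_i=\{F_i=G_i=0\}$$
form an admissible curve $K$. Real coefficients are Zariski dense, so a small real perturbation achieves this.

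Define $J$ and $J'$ with $n_i=|m_i|+1$. Since $K=-K$, these ideals split into even and odd parts. Let a superscript $*$ denote the part with the parity of $N$. The operator ${\bf r}\cdot\nabla-N$ maps $J_N^*$ into $J'^{*}_{N-2}$, because it kills the terms of degree $N$ and lowers orders of vanishing by at most one.

Let $N\ge N_0$, and take $Q$ as in Theorem 1. Then $Q(\partial)$ maps $J_N^*$ onto $J'^*_{N-2}$. For large $\lambda$, so does $\lambda Q(\partial)-2({\bf r}\cdot\nabla-N)$. Hence the forms $Q$ for which
$$Q(\partial)-2({\bf r}\cdot\nabla-N):J_N^*\to J'^*_{N-2}$$
is onto also form a nonempty Zariski open set.

The real forms excluded by this condition or by Theorem 1, for some $N\ge N_0$, make up a set of measure zero. Choose a real form $Q$ outside this set and close to the Euclidean form. A real linear change of variables close to the identity turns $Q(\partial)$ into $\Delta$. It preserves degree, parity and the operator ${\bf r}\cdot\nabla$.

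Replace $K$, $\Gamma=\bigcup\Gamma_i$ and the $F_i,G_i$ by their images under this change. The link $\Gamma$ is still close to $L$ and disjoint from $-\Gamma$. For all $N\ge N_0$, both maps

$$
\Delta:J_N\to J'_{N-2},\qquad T_N:J_N^*\to J'^*_{N-2} \tag{7}
$$

are now onto.

### B. The leading term

Fix $i$, and write $F,G,m$ for $F_i,G_i,|m_i|$. Define the even polynomials
$$
a=\nabla F\cdot\nabla F,\qquad b=\nabla F\cdot\nabla G,\qquad D=a\,\nabla G\cdot\nabla G-b^2,\qquad U=aG-bF.
$$
On $K_i$ we have $\nabla U=a\nabla G-b\nabla F$, and hence

$$
\nabla U\cdot\nabla F=0,\qquad\nabla U\cdot\nabla U=aD. \tag{8}
$$

Define real polynomials $X,Y$ in $U,F,D$ by separating the even and odd powers of $\sqrt D$ in
$$
(U+\mathrm i\sqrt D\,F)^m=X+\mathrm i\sqrt D\,Y.
$$
Both are homogeneous of degree $m$ in $(U,F)$. With $D$ regarded as a parameter, both are killed by $D\partial_U^2+\partial_F^2$.

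By the chain rule and (8), $\Delta X$ equals $a(D\partial_U^2+\partial_F^2)X=0$ up to terms that vanish to order $m-1$ on $K_i$. The same is true of $Y$. So $X$ and $Y$ have the property

$$
v\text{ vanishes to order }m\text{ on }K_i,\quad\text{and}\quad\Delta v\text{ vanishes to order }m-1\text{ on }K_i. \tag{9}
$$

By the Leibniz rule, (9) is preserved under multiplication by any polynomial.

Near the real curve $\Gamma_i$ we have $a>0$ and $D>0$. So $\zeta=U+\mathrm i\sqrt D\,F$ is a transversal complex coordinate, and by (8) it is conformal on the normal planes at $\Gamma_i$. We have
$$
X\pm\mathrm iY=\operatorname{Re}\zeta^m\pm\mathrm iD^{-1/2}\operatorname{Im}\zeta^m .
$$
The modulus of this function is comparable to $\rho^m$, and its winding number around a meridian is $m$ or $-m$. Let $f_i=X\pm\mathrm iY$, with the sign that makes the winding number $m_i$. Put
$$
f_0=\sum_if_i\prod_{j\ne i}(F_j^2+G_j^2)^{n_j}.
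$$
The factor multiplying $f_i$ is positive on $\Gamma_i$, and the other terms vanish on $K_i$ to order at least $2n_i$. So $f_0$ is even, satisfies (9) on every $K_i$, and has a vortex of some type $(m_i,\tau_i^0)$ along each $\Gamma_i$.

Since $\Gamma\cap(-\Gamma)=\emptyset$, there are continuous unimodular functions on $\Gamma\cup(-\Gamma)$, one even and one odd, with winding number $\tau_i-\tau_i^0$ along each $\Gamma_i$. Approximate them uniformly by an even polynomial $w_+$ and an odd polynomial $w_-$. Then $f_\pm=w_\pm f_0$ satisfy (9) on every $K_i$, and have vortices of type $(m_i,\tau_i)$ along $\Gamma_i$.

### C. The exact solution

Let $N$ be at least $N_0$ and at least the degrees of $f_\pm$. Let $f$ be whichever of $f_\pm$ has the parity of $N$. By (9), both $\Delta f$ and $({\bf r}\cdot\nabla-N)f$ vanish to order $|m_i|-1=n_i-2$ on $K_i$. Therefore $T_Nf\in J'^*_{N-2}$.

By (7), there is $g\in J_N^*$ with $T_Ng=T_Nf$. Put

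$$
\psi_N=(f-g)\,e^{-|{\bf r}|^2/2}. \tag{10}
$$

This is an exact solution of $H\psi_N=(2N+3)\psi_N$.

We need no estimate on the size of $g$. Near $\Gamma_i$ it is $O(\rho^{|m_i|+1})$, while $|f|$ is comparable to $\rho^{|m_i|}$. In a thin enough tube we thus have $|g|\le|f|/2$, so $\psi_N$ has a vortex of the same type as $f$. Solving $\Delta g=\Delta f$ instead gives a harmonic polynomial $f-g$ with the same vortices.

The construction also works on $S^3\subset\mathbb R^4$. By transversality, a small isotopy makes the link disjoint from its antipodal image. On $S^3$, an even polynomial agrees with a homogeneous one, obtained by multiplying its terms by powers of $|{\bf r}|^2$. We therefore find real forms $F_i,G_i$ of even degree that define an admissible curve in $\mathbb P^3$ and cut out a link $\Gamma$ close to the given one.

After homogenizing, Theorem 1 says that $Q(\partial)$ maps the degree-$N$ forms of $\hat J$ onto the degree-$(N-2)$ forms of $\hat J'$ for some quadratic form $Q$ in four variables. By openness, this holds for a general such form. After a linear change of $\mathbb R^4$ close to the identity, followed by radial projection of $\Gamma$, it holds for the Laplacian of $\mathbb R^4$ and all $N\ge N_0$.

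The formulas of Section III B are valid in four variables. The polynomials $X$ and $Y$ are homogeneous, and along $\Gamma$ the gradients of $F,G$ are tangent to $S^3$ by Euler's identity. Multiplying the terms of $f$ by powers of $|{\bf r}|^2$ makes it homogeneous of degree $N$, without changing (9) or its values on $S^3$. Solving $\Delta g=\Delta f$ with $g$ a form of degree $N$ in $\hat J$ gives a spherical harmonic $f-g$ with the required vortices.

We have proved the main result.

**Theorem 2.** *Let $L=L_1\cup\dots\cup L_s$ be a smooth oriented link in $\mathbb R^3$, and let $m_i\ne0$ and $\tau_i$ be arbitrary integers. Every $C^\infty$ neighbourhood of $L$ contains a link $\Gamma=\Gamma_1\cup\dots\cup\Gamma_s$, consisting of components of a real algebraic curve, with the following properties.*

1. *For every sufficiently large $N$, the oscillator $-\Delta+|{\bf r}|^2$ has an eigenfunction with eigenvalue $2N+3$ that has a vortex of type $(m_i,\tau_i)$ along each $\Gamma_i$.*
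2. *There is a complex harmonic polynomial with a vortex of type $(m_i,\tau_i)$ along each $\Gamma_i$.*

*For a link in $S^3$, the first statement holds with eigenfunctions of the Laplace–Beltrami operator of eigenvalue $N(N+2)$.*

In a neighbourhood of $\Gamma$, which depends on $N$, the state (10) therefore satisfies

$$
\nabla\times{\bf V}=2\pi\sum_{i=1}^sm_i\int_{\Gamma_i}\delta^3({\bf r}-{\bf r}_i)\,d{\bf r}_i. \tag{11}
$$

This is (1) with the prescribed values $\beta_i=|m_i|$ and $\eta_i=\operatorname{sgn}m_i$. For a cross section made of one small positively oriented disc transversal to each line, $C_1=\sum_im_i$.

As an example, consider a free particle, $\mathrm i\partial_t\Psi=-\Delta\Psi$. Niederer's transformation$^{15}$ turns (10) into the solution

$$
\Psi({\bf r},t)=(1+4t^2)^{-3/4}\exp\!\left[\frac{\mathrm it|{\bf r}|^2}{1+4t^2}-\mathrm i\Big(N+\frac32\Big)\arctan2t\right]\psi_N\!\left(\frac{{\bf r}}{\sqrt{1+4t^2}}\right).
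$$

At every time it is a Schwartz function with vortices of type $(m_i,\tau_i)$ along the lines $\sqrt{1+4t^2}\,\Gamma_i$. So a free wave packet can carry a doubly charged trefoil, or Borromean rings with any three nonzero charges, for all time without splitting or reconnection.

## IV. Discussion

Theorem 2 shows that the oscillator places no restriction on the knot types, linking, indices or phase twists of finitely many of its closed vortex lines. Some deformation of $L$ is unavoidable, since a smooth curve in the zero set of a nonzero eigenfunction must be piecewise algebraic.

The theorem also applies to real solutions. In each normal plane of $\Gamma_i$, the leading term of $\operatorname{Re}(f-g)$ is a nonzero real harmonic form of degree $|m_i|$. Its gradient is therefore comparable to $\rho^{|m_i|-1}$ near $\Gamma_i$. Taking all $|m_i|\ge2$, we see that every link, up to a small deformation, is a union of *connected components* of the critical set of a real harmonic polynomial, with any prescribed orders of vanishing. This strengthens the containment observed in Ref. 10.

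As in Refs. 7–9, the zero set may have other components; for the oscillator it always contains $-\Gamma$. Lines with $|m_i|\ge2$ are not stable under general perturbations of the state, and we have not estimated the first level at which they appear. The proof uses finite dimensional spaces of polynomials and the freedom to apply a general linear map to the curve. It does not cover the Helmholtz equation or the Coulomb potential, and we leave those cases open.
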